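\documentclass[twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Pl}{{\rm Pl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}

\begin{document}

\title{Gravi-Leptogenesis without the Anomaly:\\
Baryon Asymmetry from the Absorption of Chiral Gravity Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that chiral gravity waves from pseudo-scalar driven inflation can generate a baryon asymmetry without the gravitational anomaly. On re-entering the horizon, the waves heat free-streaming Weyl fermions and their antiparticles by different amounts. We compute this effect exactly at second order in the wave amplitude. It is independent of any cutoff, is carried by real particles, and persists after the waves decay. A momentum dependent Yukawa rate, which conserves both CP and lepton number, turns it into baryon number. For waves entering the horizon at temperature $T_*$ and Hubble rate $H_*$, the result exceeds the anomalous one by a factor of order $(T_*/H_*)^2$. We give a sharp upper bound on the conversion efficiency and, in an explicit model, a lower bound that includes washout. The observed asymmetry follows from a polarized tensor power of order $10^{-2}$ at $T_*\sim10^{15}$ GeV. Such a power is expected near the end of axion inflation with gauge fields. Vacuum fluctuations alone remain insufficient.
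\end{abstract}

\maketitle

\section{Introduction}

The universe contains a small excess of baryons over antibaryons \cite{Planck},
\be\label{obs}
n_B/n_\gamma\simeq 6.1\times10^{-10}.
\ee
A dynamical explanation needs baryon number violation, C and CP violation, and a departure from equilibrium \cite{Sakharov}. Electroweak sphalerons supply the first ingredient. They convert any $B-L$ carried by the Standard Model (SM) plasma into baryon number \cite{KRS,HT}.

Alexander, Peskin and Sheikh-Jabbari \cite{APS} proposed that the CP violation comes from gravity waves. A pseudo-scalar inflaton coupled to $R\tilde R$ polarizes the waves, and the gravitational anomaly \cite{AGW} turns the polarization into lepton number. Their asymmetry is of realistic size because of a factor $(\mu/H)^4$, where $\mu$ is an ultraviolet cutoff. The cutoff is limited by a ghost in the tensor sector \cite{LQR,KKYY}, and the factor is removed by renormalization \cite{FP,KKY}.

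Later work therefore used waves amplified by gauge fields or other sources \cite{Mal16,CD,PP,ALS,AGWe,Mal24}. For waves frozen outside the horizon, the anomaly gives a comoving lepton density of magnitude
\be\label{anom}
n_{\rm anom}=\frac{3}{384\pi^2}\left|\int dk\,k^2P_V(k)\right| ,
\ee
where $P_V$ is the difference between the power in the two helicities. This is far less than one lepton per horizon volume. Success has been reported for some non-Abelian models \cite{CD}. For an Abelian field, Papageorgiou and Peloso found that the inflationary yield is too small for every potential and reheating history \cite{PP}. Kamada and Kume have moreover conjectured that the anomalous charge is mostly vacuum polarization rather than particles \cite{KK}. Recent limits on chiral backgrounds still rest on the $k^3$ law \eqref{anom} \cite{GKS}.

Here we show that \eqref{anom} is a small correction to a different effect of the same waves. In a collisionless gas of Weyl fermions at comoving temperature $T\gg k$, the waves leave a particle--antiparticle asymmetry of order $kT^2P_V$. It has opposite signs at low and high momentum. Any process that samples the two ranges unequally converts it into a net charge.

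Several ingredients are known. Weinberg described the damping of tensor modes by free-streaming fermions \cite{Weinberg}. A pre-existing fermion asymmetry makes the propagation of the waves helicity dependent \cite{MV,Valle,SS,GYY}. That linear response is the converse of the effect found here. Pair creation by stochastic waves was computed in \cite{MK}. Hiding lepton number in singlet fermions is the idea of \cite{ARS,DLRW}. To our knowledge, the asymmetry that the waves induce in an initially symmetric gas, and its use for baryogenesis, are new.

\section{Outline of the mechanism}

We add to the SM $n_f$ right-handed singlet fermions $N$ of negligible mass. Sakharov's conditions are then met as follows.

\subsection{Lepton number separation}

Total $B-L$ stays zero, up to terms of the size \eqref{anom}. The $N$ exchange lepton number with the plasma through a weak Yukawa coupling, which acts faster on slow particles than on energetic ones. If the slow singlets are mostly $\bar N$ and the energetic ones mostly $N$, the plasma acquires a negative lepton number. Sphalerons act on this charge and do not see the opposite charge left in the singlets.

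\subsection{CP violation}

The only source of CP violation is $P_V\neq0$, which the rolling pseudo-scalar produces through a coupling to $R\tilde R$ or $F\tilde F$. As in \cite{APS}, we take the inflationary model as given. We need from it only the tensor spectrum.

\subsection{Out-of-equilibrium}

We assume that the $N$ are thermalized at reheating and decouple before the relevant modes re-enter the horizon. For example, a contact interaction with the plasma of strength $(10^{16}\,{\rm GeV})^{-2}$ freezes out at a few times $10^{15}$ GeV. The $N$ then stream freely until the Yukawa coupling becomes effective, long after the waves have decayed.

Momenta, densities and $T$ are comoving unless stated otherwise, and $M_\Pl=2.44\times10^{18}$ GeV.

\section{Fermion evolution in gravity waves}

We write the metric as
\be
ds^2=a^2(\eta)\left[-d\eta^2+(e^{h})_{ij}dx^idx^j\right],
\ee
with $h_{ij}$ transverse and traceless. We expand it in helicities $\lambda=\pm1$,
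\be
h_{ij}=\sum_\lambda\int\frac{d^3k}{(2\pi)^3}\,h_\lambda(\eta,{\bf k})\,\epsilon_i\epsilon_j\,e^{i{\bf k\cdot x}},
\ee
where $\boldsymbol\epsilon=(\hat x+i\lambda\hat y)/\sqrt2$ for ${\bf k}$ along $z$. The waves form a classical, homogeneous and isotropic ensemble with
\be
\langle h_\lambda(\eta,{\bf k})h^*_{\lambda}(\eta',{\bf k}')\rangle
=(2\pi)^3\delta^3({\bf k}-{\bf k}')\frac{2\pi^2}{k^3}P_\lambda(k;\eta,\eta').
\ee
We set $P_V=P_+-P_-$. The waves are static before a time $\eta_0$ and decay at late times. Their history enters through
\be\label{Sdef}
\cS_\lambda(k,\omega)=\int d\eta\,d\eta'\,e^{i\omega(\eta-\eta')}\partial_\eta\partial_{\eta'}P_\lambda ,
\ee
and we write $\cS=\cS_+-\cS_-$. Reality of $h_{ij}$ and isotropy make $\cS_\lambda$ even in $\omega$. We assume that it falls at least as $\omega^{-4}$.

\subsection{The equations of motion}

The scale factor drops out of the Weyl equation. In the spatial frame $e^a_i=(e^{h/2})_{ai}$ the one-particle Hamiltonian is
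\be\label{D}
D=\tfrac12\{\sigma^ae_a^j,p_j\}+\tfrac14\varepsilon^{ijk}e^a_i\partial_je^a_k+\dots
\ee
The omitted spin term is of order $h\dot h$. It vanishes for a static metric and will not be needed. Dots denote $d/d\eta$. To first order,
\be
D=\boldsymbol\sigma\cdot{\bf p}+V,\qquad V=-\tfrac12h_{ij}\sigma^ip^j .
\ee
Positive energy states are $N$ particles, and holes in the negative energy states are $\bar N$.

The one-particle density matrix obeys $i\dot\rho=[D,\rho]$. It starts in equilibrium at zero chemical potential,
\be
\rho(\eta_0)=f(D_0),\qquad f(E)=\frac{1}{e^{E/T}+1},
\ee
where $D_0=D(\eta_0)$. We want the late-time asymmetry $A(p)=f_N-f_{\bar N}$, averaged over position and direction. We probe it with a weight $w$,
\be
Q_w=\int\frac{d^3p}{(2\pi)^3}\,w(p)A(p).
\ee
Let $W(E)=w(|E|)$ be smooth and of compact support. The final formulas extend to weights that are bounded together with their derivatives. Up to a constant, $Q_w$ is the late-time value of $\tr W(D)\rho$, with all traces taken per unit volume.

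Put $\rho=f(D)+\delta\rho$. Label the free eigenstates by $a,b$, and define
\be
\omega=E_b-E_a,\qquad f_{ba}=\frac{f(E_b)-f(E_a)}{\omega},
\ee
and similarly $W_{ba}$. To first order in $h$,
\be\label{drho}
\delta\rho_{ba}=-f_{ba}\int_{\eta_0}^\eta d\eta'\,e^{-i\omega(\eta-\eta')}\dot V_{ba}(\eta').
\ee
Since $W(D)$ commutes with $D$, to second order we have
\be\label{dW}
\frac{d}{d\eta}\tr W(D)\rho=\frac{d}{d\eta}\tr\Phi(D)+\sum_{a,b}W_{ba}\dot V_{ab}\,\delta\rho_{ba},
\ee
where $\Phi'=W'f$. We insert \eqref{drho}, integrate over time and symmetrize in $a,b$. This gives $Q_w=Q^{\rm abs}_w+Q^{\rm stat}_w$, with
\begin{align}
Q_w^{\rm abs}&=-\frac12\sum_{a,b}W_{ba}f_{ba}\left|\int d\eta\,e^{i\omega\eta}\dot V_{ba}\right|^2,\label{Qabs}\\
Q_w^{\rm stat}&=\tr\left[\Psi(D_0)-\Psi(\boldsymbol\sigma\cdot{\bf p})\right].\label{Qstat}
\end{align}
Here $\Psi=Wf-\Phi$, so that $\Psi'=Wf'$. The first term describes the exchange of energy with the waves. The second depends only on the initial geometry.

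\subsection{Birefringent absorption}

Take ${\bf k}$ along $z$, so that state $a$ has momentum ${\bf p}$ and state $b$ has ${\bf p}'={\bf p}+{\bf k}$. The spin projector of state $a$ is $\frac12(1+\boldsymbol\sigma\cdot{\bf p}/E_a)$. We have $|\boldsymbol\epsilon\cdot{\bf p}|^2=p_\perp^2/2$, and $\boldsymbol\sigma\cdot\boldsymbol\epsilon$ is $\sqrt2$ times a spin raising or lowering operator. Hence
\be\label{vertex}
|V_{ba}|^2=\frac{|h_\lambda|^2p_\perp^2}{16}
\left(1+\lambda\frac{p_z'}{E_b}\right)\left(1-\lambda\frac{p_z}{E_a}\right).
\ee
For $p\gg k$, at an angle $\theta$ to ${\bf k}$, transitions that preserve the sign of the energy have
\be\label{soft}
|V_{ba}|^2\simeq\frac{|h_\lambda|^2}{16}\,p^2\sin^4\theta\left(1\pm\lambda\frac kp\right).
\ee
The upper sign applies to $N$ and the lower to $\bar N$. A polarized wave thus couples more strongly to one than to the other. Classically, the term $k/p$ is the interference between the gravitational redshift and the spin--curvature force \cite{Pap}.

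\section{The spectral asymmetry}

\subsection{The result at second order}

Reverse the signs of $E_a$ and $E_b$ in \eqref{Qabs}. Then $W_{ba}$ changes sign, while $f_{ba}$, $\cS_\lambda$ and the part of \eqref{vertex} even in $\lambda$ do not. Only the part odd in $\lambda$ survives the sum.

With $E=(E_a+E_b)/2$, the kinematics gives
\begin{align}
p_z,\;p_z'&=E\omega/k\mp k/2,\nonumber\\
p_\perp^2&=(1-\omega^2/k^2)(E^2-k^2/4),\nonumber\\
\frac{p_z'}{E_b}-\frac{p_z}{E_a}&=\frac{kE}{E_aE_b}\left(1-\frac{\omega^2}{k^2}\right).
\end{align}
The measure $d^3p$, summed over the signs of the energies, becomes $2\pi|E_aE_b|\,dE\,d\omega/k$.

The condition $p_\perp^2\ge0$ allows two regions. Scattering has $|\omega|<k<2|E|$ and $E_aE_b>0$. Pair creation and annihilation have $2|E|<k<|\omega|$ and $E_aE_b<0$. Integrating over both,
\be\label{exact}
\begin{split}
Q_w^{\rm abs}=-\frac1{128\pi^2}&\int\frac{dk}{k}\int d\omega\,\cS\left(1-\frac{\omega^2}{k^2}\right)^2\\
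\times&\int dE\,E\left|E^2-\frac{k^2}{4}\right|W_{ba}f_{ba}.
\end{split}
\ee
This holds for any $k/T$ and any history of the waves. The fermion momentum integral converges without a cutoff.

\subsection{Relation to the anomaly}

Second-order perturbation theory turns \eqref{Qstat} into $\sum_aWf'(E_a)\,\delta E_a$. Since $Wf'$ is even, we need only the part of the level shift $\delta E_a$ that is even under $E_a\to-E_a$. This is the part odd in $\lambda$, and it has two contributions per unit $\ln k$.

The second term of \eqref{D} equals $\frac1{16}\varepsilon^{ijk}h_{li}\partial_jh_{lk}$ and gives $\lambda kP_\lambda/16$. The principal value sum $\sum_b|V_{ba}|^2/(E_a-E_b)$, taken over both signs of $E_b$, gives
\be
-\frac{\lambda P_\lambda}{8}\,\frac{p_\perp^2}{2p_z+k}.
\ee
We add these and average over directions. With $\alpha=k/2p$,
\be\label{shift}
\delta E=\frac{\lambda P_\lambda\,p}{16}\left[\alpha-\frac{1-\alpha^2}{2}\ln\left|\frac{1+\alpha}{1-\alpha}\right|\right].
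\ee
The terms of order $k$ cancel at large $p$, leaving $\lambda P_\lambda k^3/192p^2$. Moreover $p^2|\delta E|$ is bounded by a constant times $k^3P_\lambda$ for all $p$. For $k\ll T$ it follows that
\be\label{stat}
Q_w^{\rm stat}=\frac{1}{192\pi^2}\int dk\,k^2P_V\int_0^\infty dp\,wf',
\ee
with $P_V$ evaluated at $\eta_0$.

For $w=1$ the term \eqref{exact} vanishes, and \eqref{stat} becomes $-\int dk\,k^2P_V/384\pi^2$. This is the anomalous charge of one Weyl fermion, with the standard coefficient, which checks our normalization. It also shows why a calculation of the total charge misses \eqref{exact}.

\subsection{Long waves and horizon entry}

Now let $k\ll T$, and let $w$ vary on the scale $T$. In the scattering region $W_{ba}f_{ba}=W'f'$ up to terms of order $k^2/T^2$.

In the pair region $|W_{ba}|\le k\sup|w'|/|\omega|$ and $|f_{ba}|\le1/|\omega|$. That region therefore contributes at most
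\[
\frac{k\sup|w'|}{4096\pi^2}\int d\omega\,\omega^2|\cS|
\]
per unit $\ln k$, which is of order $k^4P_V/T$. Up to terms smaller by $k^2/T^2$, we obtain
\be\label{Qw}
Q_w=-\frac{\cJ}{32\pi^2}\int_0^\infty dp\,p^3w'f',
\ee
where
\be\label{J}
\cJ=\frac12\int\frac{dk}{k}\int_{-k}^{k}d\omega\left(1-\frac{\omega^2}{k^2}\right)^2\cS(k,\omega).
\ee
An integration by parts gives our central result,
\be\label{main}
\boxed{\;A(p)=\frac{\cJ}{16\,p^2}\,\frac{d}{dp}\left(p^3\frac{df}{dp}\right).\;}
\ee
Taking $w=p$, the mean comoving energy of an $N$ exceeds that of an $\bar N$ by $3\cJ/16$, whatever the temperature. Free streaming preserves this difference after the waves are gone.

Only the spacelike part $|\omega|<k$ of the waves enters $\cJ$. A freely oscillating wave has no such part, but a mode crossing the horizon does. In the radiation era $h_\lambda\propto\sin k\eta/k\eta$. For $k\eta_0\ll1$ we then have $\cS=P_V|G(\omega/k)|^2$, where $P_V$ is the primordial spectrum and, for $|v|<1$,
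\be
\begin{split}
G(v)&=\int_0^\infty dx\,e^{ivx}\frac{d}{dx}\frac{\sin x}{x}\\
&=-1+v\artanh v-\frac{i\pi v}{2}.
\end{split}
\ee
For large $v$ one finds $G\simeq1/3v^2$, so the falloff assumed for $\cS$ holds.

We need the integrals over $0<v<1$ of $(1-v^2)^2$ times $1$, $v^2$, $v\artanh v$ and $v^2\artanh^2v$. They are $\frac8{15}$, $\frac8{105}$, $\frac4{45}$ and $\frac{2\pi^2}{315}-\frac1{45}$, respectively. The last follows by parts, using $\int_0^1dv\,\artanh v/(1+v)=\pi^2/24$. Therefore
\be\label{I}
\cJ=\cI\int dk\,P_V(k),\qquad \cI=\frac13+\frac{8\pi^2}{315}\simeq0.584 .
\ee

The phase $ph/k$ acquired by a single fermion can be large, but it does not enter smooth functions of the energy. Expanding in $k/p$ at fixed $h$ gives Liouville's equation, which is blind to helicity, followed by the spin--curvature correction. Both are regular in $h$. The expansion parameter for \eqref{main} is thus $h$, and we keep the leading term.

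\section{Computing the ratio of baryon to photon densities}

Two steps remain. We must find how much of the asymmetry \eqref{main} reaches the plasma, and compare this with the entropy.

\subsection{Lepton number density}

Let each $N$ exchange lepton number with one lepton flavor at a rate $\Gamma(p,t)$. Let $\Delta$ be the density of $L-B/3$ of that flavor in the plasma. The linearized kinetic equations are
\be\label{kin}
\partial_tA=-\Gamma\,(A-c\,\nu\Delta),\qquad \Delta=-\int\frac{d^3p}{(2\pi)^3}A ,
\ee
with \eqref{main} as the initial condition. Here $\nu=12f(1-f)/T^3$ has unit integral over $d^3p/(2\pi)^3$. The coefficient $c(t)>0$ is a ratio of susceptibilities and describes washout.

We define the efficiency $\cE(t)$ by
\be\label{Delta}
\Delta=-\frac{\cJ T^2}{32\pi^2}\,\cE .
\ee
It is convenient to use $q=p/T$ and $g(q)=q^3f(1-f)$, so that $A\propto g'(q)/q^2$. The function $g$ has a single maximum, $g(q_0)=1.233$ at $q_0=3.244$.

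\emph{Upper bound.} From \eqref{kin},
\begin{align*}
\partial_t|A|&\le-\Gamma|A|+\Gamma c\nu|\Delta|,\\
\partial_t|\Delta|&\le\int\frac{d^3p}{(2\pi)^3}\,\Gamma\,(|A|-c\nu|\Delta|).
\end{align*}
So $|\Delta|+\int|A|$ never increases. Since $|\Delta|\le\int|A|$, the value of $|\Delta|$ is at most half the initial value of $\int|A|$. Using $\int dq\,|g'|=2g(q_0)$, we get for every rate $\Gamma\ge0$
\be\label{ceiling}
|\cE|\le g(q_0)<1.24 .
\ee
The bound is sharp. It is approached when $c\to0$ and $\Gamma$ is large for $q<q_0$ and zero otherwise.

\emph{Lower bound.} Define the optical depth $\tau(q,t)=\int^t\Gamma\,dt'$. Solving the first equation of \eqref{kin} and inserting it in the second gives
\be\label{volterra}
\cE(t)=\cE_0(t)-\int^tds\,{\cal K}(t,s)\,\cE(s),
\ee
where
\begin{align}
\cE_0(t)&=\int dq\,g\,\partial_qe^{-\tau}=\int dq\,g'\,(1-e^{-\tau}),\label{E0}\\
{\cal K}&=c(s)\left\langle\Gamma(q,s)\,e^{\tau(q,s)-\tau(q,t)}\right\rangle_\nu\ge0 .
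\end{align}
The brackets denote an average with weight $\nu$. The kernel satisfies
\be\label{beta}
\int^tds\,{\cal K}\le\beta\equiv c_{\max}\left\langle1-e^{-\tau(q,\infty)}\right\rangle_\nu .
\ee

Suppose that $\beta<1$ and that $\tau$ decreases with $q$ at all times. Then $0\le\cE_0\le\cE_{\rm m}$ for some constant $\cE_{\rm m}$. Let $\cE_\pm$ be the suprema of the positive and negative parts of $\cE$. Equation \eqref{volterra} gives $\cE_+\le\cE_{\rm m}+\beta\cE_-$ and $\cE_-\le\beta\cE_+$. Hence $\cE_+\le\cE_{\rm m}/(1-\beta^2)$, and
\be\label{enclose}
-\frac{\beta\,\cE_{\rm m}}{1-\beta^2}\le\cE(\infty)-\cE_0(\infty)\le\frac{\beta^2\cE_{\rm m}}{1-\beta^2}.
\ee

In the Appendix we apply this to a model with one extra scalar doublet. For a Yukawa coupling of order $10^{-7}$ and a doublet mass of $10$ TeV, the final efficiency obeys
\be\label{Erange}
0.16\le\cE\le0.38 .
\ee
This simple model is therefore within a factor of eight of the best possible one.

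\subsection{Photon number density}

Sphalerons give $n_B=-\frac{28}{79}n_f\Delta$ \cite{HT}. The entropy density is $s=2\pi^2g_*T^3/45$, and $s=7.04\,n_\gamma$ today.

Write $\int dk\,P_V=k_*\bar P_V$, where $k_*$ is the dominant wave number. This mode enters the horizon at a physical temperature $T_*$, so that
\be
\frac{k_*}{T}=\frac{H_*}{T_*}=\pi\sqrt{\frac{g_*}{90}}\,\frac{T_*}{M_\Pl}.
\ee
Assuming adiabatic expansion afterwards, we find
\be\label{final}
\frac{n_B}{s}=\frac{28}{79}\,\frac{45\,\cI}{64\pi^4g_*}\;n_f\,\cE\;\bar P_V\;\frac{H_*}{T_*}.
\ee
The factors have simple meanings:\\
$\bullet$ $\bar P_V$ measures the CP violation in the waves.\\
$\bullet$ $H_*/T_*$ is the ratio $k/p$ of \eqref{soft}. It replaces the factor $(H_*/T_*)^3$ of the anomaly.\\
$\bullet$ $\cI$ describes the absorption during horizon entry.\\
$\bullet$ $n_f\cE$ counts the charge that reaches the plasma.

For a narrow spectrum, comparison with \eqref{anom} gives
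\be\label{ratio}
\frac{n_f|\Delta|}{n_{\rm anom}}=4\,\cI\,n_f\,\cE\left(\frac{T_*}{H_*}\right)^2 .
\ee
The enhancement is a ratio of two physical scales. No mode near the cutoff of the effective theory contributes to it.

\subsection{Numerical results}

With $g_*\simeq110$, equation \eqref{final} becomes
\be\label{num}
\frac{n_B}{n_\gamma}\simeq1.4\times10^{-7}\;n_f\,\cE\,\bar P_V\left(\frac{T_*}{10^{15}\,{\rm GeV}}\right).
\ee
By \eqref{Erange}, the observed value \eqref{obs} is reached when
\be\label{need}
n_f\,\bar P_V\left(\frac{T_*}{10^{15}\,{\rm GeV}}\right)
\ee
takes a value between about $0.01$ and $0.03$. For $n_f=3$ and $T_*=10^{15}$ GeV, a power $\bar P_V\simeq10^{-2}$ suffices. The ratio \eqref{ratio} is then above $5\times10^5$, so the anomaly would fall short by more than five orders of magnitude for the same waves.

These waves now have a frequency near $30$ MHz and $\Omega_{\rm GW}h^2\sim10^{-8}$. This is two orders of magnitude below the nucleosynthesis limit of about $10^{-6}$. If the singlets are stable and massless, they add $\Delta N_{\rm eff}\simeq0.047\,n_f$, which is a further test of the model.

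To see whether such an amplitude is reasonable, consider an inflaton coupled to an Abelian gauge field through $\phi F\tilde F/4f_a$. For constant $\xi=\dot\phi/2f_aH$, with the dot now denoting cosmic time, the sourced waves have almost a single helicity. Their power and the gauge field energy density are \cite{Sorbo,PP}
\be
\begin{split}
|P_V|&\simeq\frac{8.6\times10^{-7}}{\pi^2}\,\frac{H^4}{M_\Pl^4}\,\frac{e^{4\pi\xi}}{\xi^6},\\
\rho_A&\simeq1.4\times10^{-4}H^4\,\frac{e^{2\pi\xi}}{\xi^3}.
\end{split}
\ee
Eliminating $\xi$ gives $|P_V|\simeq40\,\Omega_A^2$, where $\Omega_A=\rho_A/3H^2M_\Pl^2$. The required power corresponds to $\Omega_A\simeq2\%$.

The three models of \cite{PP}, in which the anomaly fails, pass through this value before inflation ends. With prompt reheating they reach temperatures of $(1.6\text{--}2.5)\times10^{15}$ GeV. They are therefore natural candidates for the present mechanism. This is only an estimate, since $\xi$ varies and backreaction grows in the last e-folds.

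The minimal model of \cite{APS}, in which the waves are polarized vacuum fluctuations, is not rescued. The limit $r<0.036$ \cite{BK} implies $|P_V|\lesssim8\times10^{-11}$ and $T_*\lesssim6\times10^{15}$ GeV. With $n_f=3$, equations \eqref{ceiling} and \eqref{num} then give $n_B/n_\gamma\lesssim3\times10^{-16}$ for any rate $\Gamma$.

\section{Summary and Outlook}

The leading effect of long chiral gravity waves on a collisionless gas of Weyl fermions is a separation of particles and antiparticles in momentum, given by \eqref{main}. The anomalous charge appears in the same calculation as a correction of relative order $k^2/T^2$. A CP conserving Yukawa interaction converts the separation into the baryon asymmetry \eqref{final}. For a given super-horizon spectrum, this exceeds the anomalous yield by the factor \eqref{ratio}. It requires neither a cutoff nor an assumption about how vacuum charge couples to sphalerons.

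We have treated the tensor spectrum and the early thermalization of the singlets as inputs, and have not constructed a complete model of inflation and reheating. We have also neglected anisotropic stress after reheating. Such stress would change the transfer function and hence the number $\cI$, but not the general formulas \eqref{exact} and \eqref{J}. Those formulas also cover waves generated inside the horizon in the presence of the singlets. It would be interesting to evaluate them for the chiral backgrounds produced in gauge preheating \cite{AGWe}.

\appendix

\section{Realization of the conversion with a scalar doublet}

Let $S$ be a scalar with the quantum numbers of the Higgs doublet $H$. It has no expectation value, and its mass $M$ lies between a few TeV and $10^5$ GeV. We take
\be
{\cal L}\supset-y\sum_{i=1}^{n_f}\bar\ell_i\tilde SN_i+{\rm h.c.},\qquad n_f\le3,
\ee
with $y$ real. A $Z_2$ symmetry under which $S$ and $N_i$ are odd forbids Dirac masses. A quartic coupling $(H^\dagger S)^2$ keeps $\mu_S=\mu_H$. In this Appendix, momenta and temperature are physical.

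\emph{Washout coefficient.} All SM Yukawa couplings and sphalerons are in equilibrium at $T\sim M$. Let $\mu_i$ be the chemical potentials of the lepton doublets and $\bar\mu$ their mean. Let $n_H\in[1,2]$ be the effective number of scalar doublets. The usual conditions \cite{HT} give
\be
\mu_H=\frac{4\bar\mu}{6+n_H},\qquad
\frac{6\Delta_i}{T^2}=3\mu_i-\mu_H+\frac43\bar\mu .
\ee
The singlet $N_i$ relaxes towards $\mu_i+\mu_H\equiv6c\Delta/T^2$. Setting $\Delta_i=\Delta$ for $i\le n_f$ and zero otherwise, we find
\be
c=\frac13+\frac{n_f}{3}\left[\frac{3(10+n_H)}{66+13n_H}-\frac13\right]\le\frac{33}{79}.
\ee

\emph{Rate.} We work at leading order, neglecting thermal masses, scatterings and the small change in $g_*$ as $S$ disappears. The process $N\bar\ell\leftrightarrow S$ has $|{\cal M}|^2=y^2M^2$ for each of the two doublet components. In terms of the Fermi and Bose distributions,
\be
\begin{split}
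\Gamma&=\frac{y^2M^2}{8\pi p^2}\int_{M^2/4p}^\infty dl\,\left[f_F(l)+f_B(l+p)\right]\\
&=\frac{y^2M^2T}{8\pi p^2}\;\gamma\!\left(\frac{M^2}{4pT},q\right),
\end{split}
\ee
where $\gamma(z,q)=\ln[(1+e^{-z})/(1-e^{-z-q})]$. Integrating over time in the radiation era gives
\be\label{tau}
\tau(q,t)=\frac{2K}{\sqrt{\pi q}}\int_0^{M^2/4qT^2}dz\,\sqrt z\,\gamma(z,q).
\ee
Here $K=y^2M/4\sqrt\pi H_M$, and $H_M$ is the Hubble rate at $T=M$.

The prefactor, the upper limit and the integrand in \eqref{tau} all decrease with $q$, so \eqref{enclose} applies. At late times $\tau=Ku(q)$, with
\be
u(q)=q^{-1/2}\left[{\rm Li}_{5/2}(e^{-q})-{\rm Li}_{5/2}(-1)\right].
\ee

\emph{Efficiency.} We need the constants
\be
\begin{split}
e_1&=-\int dq\,g\,u'=0.732,\\
e_2&=-\int dq\,g\,u\,u'=0.615,\\
\langle u\rangle_\nu&=0.624,\qquad u(q_0)=0.503 .
\end{split}
\ee
The integrals follow by expanding the polylogarithms and using
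\[
\int_0^\infty\! dq\,q^sf(1-f)e^{-nq}=\Gamma(s+1)\sum_{m\ge1}\frac{(-1)^{m+1}m}{(m+n)^{s+1}} .
\]

Apply Jensen's inequality to the first form of \eqref{E0}, with the positive weight $-gu'$, and to \eqref{beta}. This gives
\begin{gather}
Ke_1\,e^{-Ke_2/e_1}\le\cE_0(\infty)\le Ke_1,\\
\beta\le\tfrac{33}{79}\left(1-e^{-K\langle u\rangle_\nu}\right).
\end{gather}
In the second form of \eqref{E0}, drop the negative part $q>q_0$ and use $1-e^{-\tau}\le Ku$. After an integration by parts we see that we may take
\be
\cE_{\rm m}=K\left[g(q_0)u(q_0)+e_1\right]<1.36\,K .
\ee

For $K=1/2$ we obtain $0.240\le\cE_0(\infty)\le0.366$, $\beta<0.113$ and $\cE_{\rm m}<0.68$. Inserting these in \eqref{enclose} gives \eqref{Erange}. This value of $K$ corresponds to $y^2\simeq12M/M_\Pl$, or $y\simeq2\times10^{-7}$ for $M=10$ TeV.

\end{document}
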